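# Dimensional reduction of stable triples without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradlow and García-Prada identified the stability of a holomorphic triple on a curve $X$ with the slope stability of an $SU(2)$-equivariant bundle on $X\times\mathbb P^1$. We show that the symmetry is unnecessary. One may replace $\mathbb P^1$ and its Euler sequence by any polarized manifold $Y$ and an extension $0\to A\to W\to B\to0$ with $\mu(A)<\mu(B)$. The correspondence then holds exactly when $A$, $W$ and $B$ are (semi)stable. We prove an analogous necessary and sufficient criterion for sheaves of modules over any finite-dimensional algebra. These results hold in all dimensions, for compact Kähler manifolds and for smooth projective varieties in any characteristic. We also show that every fibred surface with smooth connected general fibre, isotrivial or not, carries a dimensional reduction.

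## 1. Introduction

### 1.1. Known results

A triple $T=(E_1,E_2,\Phi\colon E_2\to E_1)$ on a compact Riemann surface $X$ determines an extension
$$0\to E_1\boxtimes\mathcal O\to F\to E_2\boxtimes\mathcal O(2)\to0$$
on $X\times\mathbb P^1$. The main theorem of Bradlow and García-Prada [BG, Theorem 4.1], which extends [GP], says that $T$ is $\sigma$-stable if and only if $F$ is stable for a polarization determined by $\sigma$. The exception is the case where $\Phi$ is an isomorphism, in which $F$ splits.

The strongest extensions known to me are the following.

* Álvarez-Cónsul and García-Prada allow any compact Kähler base $X$. They treat chains using $X\times\mathbb P^1$ [AG1], and quiver sheaves using $X\times G/P$ for a flag manifold $G/P$ [AG2, §4.3]. They identify stability of the quiver sheaf with invariant stability of an equivariant filtered sheaf.
* Bradlow, Glazebrook and Kamber [BGK1, BGK2] replace the product by flat fibre bundles with homogeneous fibre.
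* Hein and Truong [HT, Lemma 2.2] give the semistable correspondence on $X\times\mathbb P^1$ over any algebraically closed field.
* There are recent $SU(2)$-equivariant versions on $X\times\mathbb P^1$ for Higgs bundles [O] and for the deformed Hermitian–Yang–Mills equation [CZ].

All of these use a homogeneous fibre and homogeneous bundles on it. We remove both assumptions and determine exactly what replaces them.

### 1.2. Conventions

We work in either of two settings.

* *Projective.* The field $k$ is algebraically closed, of any characteristic, and $X,Y$ are smooth connected projective varieties with ample divisor classes $h_X,h_Y$.
* *Kähler.* Here $k=\mathbb C$, and $X,Y$ are compact connected Kähler manifolds with Kähler classes $h_X,h_Y$.

The dimensions $m_X,m_Y$ are positive. Sheaves are coherent, and (semi)stable sheaves are nonzero and torsion-free. A *general* point is one outside a proper closed algebraic or analytic subset.

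Let $p,q$ be the projections of $X\times Y$ to $X$ and $Y$. For a sheaf $G$ on $X\times Y$, put
$$d_0(G)=\deg(\det G|_{X\times\{y\}}),\qquad d_\infty(G)=\deg(\det G|_{\{x\}\times Y}).$$
For real $u>0$, the degree with respect to $u\,p^*h_X+q^*h_Y$ is a positive multiple of $d_0+s\,d_\infty$, where $s=u\,m_Yh_X^{m_X}/(m_Xh_Y^{m_Y})$. We call slope (semi)stability for this polarization *$s$-(semi)stability*. Every $s\in(0,\infty)$ occurs.

### 1.3. New results

Fix an exact sequence of vector bundles on $Y$,
$$0\to A\to W\to B\to0,\qquad a=\operatorname{rk}A>0,\quad b=\operatorname{rk}B>0,\quad \mu(A)<\mu(B).\tag{1}$$
Let $T=(E_1,E_2,\Phi)$ be a triple of torsion-free sheaves on $X$. Take the external product of $E_2$ with (1) and push out along $\Phi\boxtimes1_A$. This gives
$$0\to E_1\boxtimes A\to F(T)\to E_2\boxtimes B\to0 .$$
Define $\sigma$-(semi)stability of triples by the slope
$$\frac{a\deg E_1+b\deg E_2+\sigma\, b\operatorname{rk}E_2}{a\operatorname{rk}E_1+b\operatorname{rk}E_2}.$$
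For $a=b$ this is the slope used in [BG].

**Theorem 1.** *Fix any $X$ and any $s>0$, and put $\sigma=s(\mu(B)-\mu(A))$.*

*(a) The equivalence "$T$ is $\sigma$-semistable $\iff F(T)$ is $s$-semistable" holds for all $T$ if and only if $A,W,B$ are semistable.*

*(b) The equivalence "$T$ is $\sigma$-stable $\iff F(T)$ is $s$-stable" holds for all $T$ if and only if $A,W,B$ are stable.*

*(c) Suppose $A,B$ are stable and $W$ is semistable but not stable. Then $F(T)$ is $s$-stable if and only if $T$ is $\sigma$-stable and $\Phi$ is not an isomorphism in codimension one.*

The theorem of [BG] is case (c) for a complex curve $X$ and the sequence $0\to\mathcal O\to\mathcal O(1)^2\to\mathcal O(2)\to0$ on $\mathbb P^1$. Its exception occurs because $\mathcal O(1)^2$ is not stable.

For a new example, let $Y$ be any curve of positive genus and take a nonsplit extension $0\to\mathcal O\to W\to\mathcal O(y)\to0$. The bundle $W$ is stable, since a line subbundle of positive degree would split the sequence. So the $\sigma$-stability of [BG] is equivalent, with no exception, to slope stability on $X\times Y$ with $s=\sigma$. The curve $Y$ need not have any nontrivial automorphism.

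Theorem 1 comes from a general criterion. Let $\Lambda$ be a basic finite-dimensional $k$-algebra, that is, the path algebra of a finite quiver modulo admissible relations. Write $e_v$ for the vertex idempotents and $S_v$ for the simple modules. Modules are finite-dimensional. A *$\Lambda$-sheaf* is a sheaf $E$ with a left $\Lambda$-action, and we put $E_v=e_vE$.

A *kernel* is a vector bundle $\mathcal K$ on $Y$ with a right $\Lambda$-action whose fibres are projective $\Lambda$-modules. For a module $M$ and a $\Lambda$-sheaf $E$ on $X$, put
$$K(M)=\mathcal K\otimes_\Lambda M,\qquad F(E)=q^*\mathcal K\otimes_{\mathcal O\otimes\Lambda}p^*E .$$
We require each bundle $A_v=K(S_v)$ to have rank $a_v>0$. Set
$$r(E)=\sum a_v\operatorname{rk}E_v,\qquad d_0(E)=\sum a_v\deg E_v,\qquad d_\infty(E)=\sum \deg(A_v)\operatorname{rk}E_v.\tag{2}$$
Define $s$-(semi)stability of $\Lambda$-sheaves by the slope $(d_0+s\,d_\infty)/r$. Define (semi)stability of modules, in the sense of King [K], by the slope $\mu(K(M))$.

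Consider two conditions that involve only $Y$.

* **(SS)** $K(M)$ is semistable for every semistable module $M$.
* **(JH)** For every semistable module $M$, every saturated subsheaf of $K(M)$ of the same slope is $K(M')$ for a submodule $M'$.

**Theorem 2.** *Fix a kernel, any $X$, and any $s>0$.*

*(a) The equivalence "$E$ is $s$-semistable $\iff F(E)$ is $s$-semistable" holds for all $E$ if and only if* (SS) *holds.*

*(b) Assume* (SS). *Then* (JH) *holds if and only if, for every $s$-semistable $E$, every saturated subsheaf of $F(E)$ of the same slope is $F(E')$ for a $\Lambda$-subsheaf $E'$. In that case $E$ is $s$-stable if and only if $F(E)$ is.*

*(c) Assume* (SS), *and assume* (JH) *for all modules except those of one slope $c$. If $E$ is $s$-stable and $F(E)$ is not, then the nonzero $E_v$ are semistable of equal slope, and the general fibre of $E$ is a semistable module of slope $c$.*

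Thus dimensional reduction holds over every base exactly when it holds over a point. For homogeneous bundles on a complex flag manifold, (SS) holds because the maximal destabilizing subsheaf is invariant. Symmetry is therefore one way, among others, to verify the criterion.

The product structure is not essential either.

**Theorem 3.** *Let $p\colon Z\to X$ be a morphism from a smooth projective surface onto a smooth projective curve, in any characteristic, with smooth connected general fibre of class $f$. Suppose given:*

* *an extension $0\to\mathcal O_Z\to W\to L\to0$, where $L$ is a line bundle with $\ell=L\cdot f>0$ and $W$ is semistable on the general fibre;*
* *a real divisor class $H$ with $H\cdot f=1$, $H\cdot L=0$, and $H+sf$ ample for all $s>0$.*

*For a triple $T$ on $X$, let $0\to p^*E_1\to F(T)\to p^*E_2\otimes L\to0$ be the push-out of $p^*E_2\otimes W$ along $p^*\Phi$. Let $s>0$, $\sigma=s\ell$ and $a=b=1$.*

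*(a) $T$ is $\sigma$-semistable if and only if $F(T)$ is $(H+sf)$-semistable.*

*(b) The same holds for stability, provided that $\Phi$ is not an isomorphism or that $W$ is stable on the general fibre.*

*(c) Such data exist for every $p$. If the general fibre has genus at least $2$, then $W$ can be chosen stable on it.*

### 1.4. Method

At the degenerate polarizations $s=0$ and $s=\infty$, semistability can be checked on the slices $X\times\{y\}$ and $\{x\}\times Y$. Convexity and induction on the rank then give all intermediate values of $s$. Stability needs a finer argument, Proposition 6.

Induction on the rank by moving to a wall is a familiar device in proofs of Bogomolov-type inequalities [L, BMS]. The extreme parameter values for triples were studied in [BGG]. Here these ideas are applied to a functor.

Our results concern ordinary stability on the total space. We do not treat the extra filtration parameters of [AG1, AG2], and we do not claim a pointwise reduction of the differential equations.

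## 2. Interpolation

A *slope category* is an abelian category $\mathcal C$ with additive functions $r$, valued in $\mathbb Z_{\ge0}$, and $d_0,d_\infty$, valued in $\mathbb R$. We require that on a nonzero object of rank $r=0$, the numbers $d_0,d_\infty$ are nonnegative and not both zero. An object is *torsion-free* if it has no nonzero subobject of rank zero.

Put $d_s=d_0+s\,d_\infty$ for finite $s$, and $\mu_s=d_s/r$ for $s\in[0,\infty]$. A nonzero torsion-free object $E$ is *$s$-semistable* if $\mu_s(E')\le\mu_s(E)$ for all $0\ne E'\subset E$. Let
$$I(E)=\{s\in[0,\infty]: E\text{ is $s$-semistable}\}.$$
Each subobject imposes one linear inequality, so $I(E)$ is a closed interval, possibly empty. Call $E$ *totally semistable* if $I(E)=[0,\infty]$.

For $0<s<\infty$, let $\mathcal C(s,\lambda)$ consist of $0$ and the $s$-semistable objects of slope $\lambda$. By the usual argument, it is closed under kernels, cokernels and extensions, and it has finite length. Its simple objects are the $s$-stable objects of slope $\lambda$. A subobject of an object of $\mathcal C(s,\lambda)$ belongs to $\mathcal C(s,\lambda)$ exactly when it satisfies $d_s=\lambda r$.

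Throughout this section, $F\colon\mathcal C\to\mathcal D$ is an exact functor between slope categories, and we assume:

* **(H1)** $F$ preserves $r$, $d_0$, $d_\infty$ and torsion-freeness.
* **(H2)** On the subobjects of any torsion-free $E\in\mathcal C$, the function $d_\infty$ takes finitely many values, and $d_0$ takes finitely many values above any given bound.
* **(H3)** $F$ preserves $0$-semistability and $\infty$-semistability.

Given a torsion-free $E\in\mathcal C$, for each value of $(r,d_\infty)$ that occurs on a subobject with $0<r<r(E)$, choose such a subobject with $d_0$ maximal. This is possible by (H2). These finitely many *test subobjects* detect $s$-semistability and $s$-stability of $E$ for all $s\in(0,\infty)$. In particular, stability of $E$ is an open condition on $s\in(0,\infty)$.

**Proposition 4.** *$I(FE)=I(E)$ for every $E\in\mathcal C$.*

*Proof.* Exactness and (H1) give $I(FE)\subset I(E)$. For the converse we use induction on $r(E)$. Since $I(FE)$ is an interval, it suffices to show that it contains each endpoint $s$ of $I(E)$.

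If $s$ is $0$ or $\infty$, this is (H3). Otherwise $E$ is not $s$-stable, by openness. So $E$ is an extension of two nonzero objects of $\mathcal C(s,\lambda)$, where $\lambda=\mu_s(E)$. Both have smaller rank, so their images lie in $\mathcal D(s,\lambda)$ by induction. Hence so does $FE$. ∎

Now fix $0<s<\infty$ and $\lambda$. Write $\mathcal A=\mathcal C(s,\lambda)$, $\mathcal B=\mathcal D(s,\lambda)$ and $\nu=\mu_\infty$. By Proposition 4, $F$ maps $\mathcal A$ to $\mathcal B$.

Call a nonzero object $E$ of $\mathcal A$ or $\mathcal B$ *$(+)$-semistable* if $\nu(E')\le\nu(E)$ for all its nonzero subobjects $E'$ in that category. Define *$(-)$-semistable* by the reverse inequality.

On these categories $\mu_{s\pm\varepsilon}=\lambda\pm\varepsilon\nu$. So an $(s\pm\varepsilon)$-semistable object is $(\pm)$-semistable. Conversely, a $(\pm)$-semistable object of $\mathcal A$ is $(s\pm\varepsilon)$-semistable for small $\varepsilon>0$. Indeed, each of its test subobjects either lies in $\mathcal A$ or has $\mu_s<\lambda$. Proposition 4 therefore gives:
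$$F\colon\mathcal A\to\mathcal B\ \text{ preserves both $(+)$- and $(-)$-semistability.}\tag{3}$$

Let $\mathcal A_c\subset\mathcal A$ and $\mathcal B_c\subset\mathcal B$ be the Serre subcategories of objects whose simple factors all have $\nu=c$. Their nonzero objects are exactly the objects with $\nu=c$ that are both $(+)$- and $(-)$-semistable. Thus $F(\mathcal A_c)\subset\mathcal B_c$. For $E\in\mathcal A$, let $\tau_cE$ be its largest subobject in $\mathcal A_c$.

**Lemma 5.** *Let $E\in\mathcal A$, and let $G\subset FE$ be a subobject in $\mathcal B$.*

*(a) If $G\in\mathcal B_c$, then $G\subset F(\tau_cE)$.*

*(b) If $FE/G\in\mathcal B_c$, then $G\supset FE'$ for some $E'\subset E$ with $E/E'\in\mathcal A_c$.*

*Proof.* (a) We use induction on the length of $E$. If $\tau_cE\neq0$, apply the induction hypothesis to $E/\tau_cE$. Since $\tau_c(E/\tau_cE)=0$, the image of $G$ in $F(E/\tau_cE)$ is zero, as required.

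Now let $\tau_cE=0$, and suppose that $G\ne0$. Choose a simple subobject $S\subset E$, so that $\nu(S)\neq c$. Let $N\subset E$ be the preimage of $\tau_c(E/S)$. By induction, $G\subset FN$.

Every nonzero $N'\subset N$ in $\mathcal A$ contains $S$. Otherwise it would embed in $N/S\in\mathcal A_c$, contradicting $\tau_cE=0$. Consequently
$$\nu(N')=c+(\nu(S)-c)\,\frac{r(S)}{r(N')}.$$
If $\nu(S)<c$, then $N$ is $(+)$-semistable with $\nu(N)<c$. If $\nu(S)>c$, then $N$ is $(-)$-semistable with $\nu(N)>c$. By (3), the same holds for $FN$. In both cases this contradicts $\nu(G)=c$.

(b) The proof of (a) used only finite length, exactness, preservation of $r$ and $d_\infty$, and (3). These properties pass to the opposite categories, with the two signs exchanged. Statement (b) is statement (a) for those categories. ∎

Let $\Sigma\subset\mathbb R$ have **at most one element**, and consider one more hypothesis.

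* **(H4)** If $E$ is totally semistable, $\mu_\infty(E)\notin\Sigma$, and $0\neq G\subset FE$ has the same $\mu_0$ and $\mu_\infty$ as $E$, then $G=FE'$ for some $E'\subset E$.

Call an object of $\mathcal C$ *exceptional* if it is totally semistable and $\mu_\infty\in\Sigma$.

**Proposition 6.** *Assume* (H1)–(H4). *Let $0<s<\infty$, let $E\in\mathcal C(s,\lambda)$, and let $G\subset FE$ lie in $\mathcal D(s,\lambda)$. Then there are $E'\subset E''\subset E$ in $\mathcal C(s,\lambda)$ such that*
$$FE'\subset G\subset FE''$$
*and $E''/E'$ is zero or exceptional.*

*In particular, if $E$ is $s$-stable and not exceptional, then $FE$ is $s$-stable.*

*Proof.* Call such a pair $(E',E'')$ a *sandwich at $s$*. Suppose there is a counterexample $(s,E,G)$. Choose one with $r(E)$ minimal, the minimum being taken over all $s$ and $\lambda$. We use the notation $\mathcal A,\mathcal B$ as above.

*Step 1: $G$ contains no $FN$ with $0\neq N\subset E$ in $\mathcal A$, and $G$ lies in no $FN$ with $N\subsetneq E$ in $\mathcal A$.*

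Otherwise a sandwich for $(E/N,\,G/FN)$, respectively for $(N,G)$, would give one for $(E,G)$. In particular, $G\neq0$.

*Step 2: $E\in\mathcal A_c$ for some $c$.*

Choose a simple subobject $G_0\subset G$ in $\mathcal B$. Put $c=\nu(G_0)$ and $N=\tau_cE$. By Lemma 5(a), $G_0\subset FN$, so $N\ne0$. Suppose that $N\ne E$.

By minimality, $(N,G_0)$ has a sandwich $(N',N'')$. Step 1 gives $N'=0$. So $N''$ is a nonzero exceptional object of $\mathcal A_c$, and therefore $\Sigma=\{c\}$. An exceptional object of $\mathcal A$ is both $(+)$- and $(-)$-semistable, so every such object now lies in $\mathcal A_c$.

By minimality, the image of $G$ in $F(E/N)$ also has a sandwich. Its upper term is $E/N$, by Step 1. Write its lower term as $R/N$. Then $E/R\in\mathcal A_c$. Since $E\notin\mathcal A_c$, it follows that $R\notin\mathcal A_c$.

We have $FN\subset FR\subset G+FN$. Hence $FR/(G\cap FR)$ is a quotient of $FN$, and so lies in $\mathcal B_c$. By Lemma 5(b), $G\supset FR'$ for some $R'\subset R$ with $R/R'\in\mathcal A_c$. Since $R\notin\mathcal A_c$, we have $R'\ne0$. This contradicts Step 1, so $N=E$.

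*Step 3: $E$ is totally semistable.*

By Step 2, $s$ is an interior point of $I(E)$. Also $FE\in\mathcal B_c$, so $\nu(G)=\nu(E)$. Thus $\mu_t(G)=\mu_t(E)$ for every $t$.

Let $t\in I(E)\cap(0,\infty)$. By Proposition 4, $G\in\mathcal D(t,\mu_t(E))$. We claim that $(t,E,G)$ is again a counterexample.

Suppose instead that $(E',E'')$ is a sandwich at $t$. If $G=FN$ with $N=E'$ or $N=E''$, then $N\in\mathcal A$, and $(N,N)$ is a sandwich at $s$. This is impossible, so
$$\rho=\frac{r(G/FE')}{r(E''/E')}\in(0,1).$$
The object $F(E''/E')$ is totally semistable, and its subobject $G/FE'$ has the same $\mu_t$. The inequalities for $\mu_0$ and $\mu_\infty$ must therefore both be equalities. For $\varphi=d_s-\lambda r$ this gives
$$0=\varphi(G)=(1-\rho)\,\varphi(E')+\rho\,\varphi(E'').$$
Both terms are nonpositive because $E$ is $s$-semistable. So both vanish, and $(E',E'')$ is a sandwich at $s$. This contradiction proves the claim.

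Step 2 now applies at $t$, and shows that $t$ is an interior point of $I(E)$. Hence $I(E)\cap(0,\infty)$ is nonempty, open and closed in $(0,\infty)$. It follows that $I(E)=[0,\infty]$.

*Conclusion.* If $\mu_\infty(E)\in\Sigma$, then $(0,E)$ is a sandwich. Otherwise (H4) gives $G=FE'$, and $(E',E')$ is a sandwich. So there is no counterexample.

If $E$ is stable and not exceptional, the only possible sandwiches are $(0,0)$ and $(E,E)$. Hence $FE$ is simple in $\mathcal B$, that is, stable. ∎

## 3. Proof of Theorem 2

Let $\mathcal C$ be the category of $\Lambda$-sheaves on $X$, and $\mathcal D$ the category of sheaves on $X\times Y$, each taken modulo sheaves supported in codimension at least two (compare [HL, §1.6]). With the functions of §1, both are slope categories.

Subobjects are represented by subsheaves, and torsion-free objects by torsion-free sheaves. A subobject of a torsion-free sheaf with torsion-free quotient is represented by a unique saturated subsheaf. The notions of (semi)stability are the usual ones.

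We use generic flatness, due to Frisch [F] in the analytic setting, in the following form. An inclusion $G\subset G'$ of sheaves on $X\times Y$ remains injective on a general slice $X\times\{y\}$ or $\{x\}\times Y$. Moreover, ranks and determinants commute with restriction to such a slice.

### 3.1. Verification of (H1)

The fibre $P=\mathcal K(y)$ is projective, so the surjection from the stalk $\mathcal K_y$ to $P$ has a $\Lambda$-linear section. By Nakayama's lemma, this gives $\mathcal K|_V\cong\mathcal O_V\otimes P$ on a neighbourhood $V$ of $y$. Here $P\cong\bigoplus(e_v\Lambda)^{\oplus a_v}$. Hence, functorially in $E$,
$$F(E)|_{X\times V}\cong\bigoplus_v p^*E_v^{\oplus a_v}.\tag{4}$$
So $F$ is exact and faithful on sheaves. It preserves torsion-freeness, local freeness and codimension of support. In particular, it induces an exact functor $\mathcal C\to\mathcal D$. Also $F(E)|_{\{x\}\times Y}=K(E(x))$, where $E(x)$ is the fibre of $E$ at $x$.

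The powers of the radical of $\Lambda$ filter $E$ with quotients that are sums of sheaves $N\otimes S_v$. Since $F(N\otimes S_v)=N\boxtimes A_v$, the functor preserves the three functions (2).

### 3.2. Verification of (H2)

The assertion about $d_\infty$ is clear. For $d_0$, it suffices to show that the degrees of subsheaves of a torsion-free sheaf $N$ on $X$ take finitely many values above any bound. Note that if two subsets of $\mathbb R$ have this property, so does their sum.

We use induction on the rank. If $N$ has a saturated subsheaf $N_1$ of intermediate rank, apply the induction hypothesis to $N_1$ and $N/N_1$.

Otherwise every nonzero subsheaf has full rank, and its degree is $\deg N-\deg D$ for an effective or zero divisor $D$. In the projective setting, $\deg D$ is a nonnegative integer. In the Kähler setting, effective divisors of bounded degree define currents of bounded mass. Their classes then lie in a bounded, hence finite, subset of the integral lattice in $H^2(X,\mathbb R)$. This proves (H2).

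### 3.3. The two endpoints

**Lemma 7.** *(a) If $E$ is $0$-semistable, then every nonzero $E_v$ is semistable of slope $\mu_0(E)$.*

*(b) If $E$ is $\infty$-semistable, then $E(x)$ is a semistable module for general $x$.*

*Proof.* (a) Let $N$ be the maximal destabilizing subsheaf of the underlying $\mathcal O_X$-module of $E$. It is preserved by all endomorphisms, so it is a $\Lambda$-subsheaf. Each nonzero summand $N_v$ has slope $\mu_{\max}(E)$. Hence
$$\mu_{\max}(E)=\mu_0(N)\le\mu_0(E).$$
But $\mu_0(E)$ is an average, with positive weights, of the slopes $\mu(E_v)\le\mu_{\max}(E)$ of the nonzero $E_v$. All these numbers are therefore equal, which proves (a).

(b) For each dimension vector, consider the relative Grassmannian over $X$ of locally free $\Lambda$-quotients of $E$ with those ranks. It is closed in the fibre product of the Grassmannians of the $E_v$, so it is proper over $X$. Choose a dense Zariski open set $U$ on which $E$ is locally free, and such that the image of each of these Grassmannians either contains $U$ or misses it.

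Suppose $E(x)$ is unstable for some $x\in U$. Then it is unstable for all $x\in U$, and its maximal destabilizing submodule $M_x$ has constant dimension vector. It is the only submodule with that dimension vector.

Let $\pi\colon\mathrm{Gr}\to X$ be the corresponding Grassmannian. Its fibre over $x\in U$ is a single point, with tangent space $\operatorname{Hom}_\Lambda(M_x,E(x)/M_x)=0$. So over $U$ the proper map $\pi$ is a surjective closed immersion, hence an isomorphism.

Let $\mathcal Q$ be the universal quotient. Then $\ker(E\to\pi_*\mathcal Q)$ is a coherent $\Lambda$-subsheaf with fibres $M_x$ over $U$. This contradicts $\infty$-semistability. ∎

Assume (SS). If $E$ is $0$-semistable, then (4) and Lemma 7(a) show that $F(E)$ is semistable on every slice $X\times\{y\}$. If $E$ is $\infty$-semistable, then (SS) and Lemma 7(b) show that $F(E)$ is semistable on the general slice $\{x\}\times Y$. Restricting any given subsheaf of $F(E)$ to a general slice now proves (H3).

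### 3.4. Verification of (H4)

Assume (SS), and assume (JH) for modules whose slope is not in $\Sigma$. Let $E$ and $G$ be as in (H4). The quotient $F(E)/G$ is torsion-free in $\mathcal D$, so we may take $G$ to be saturated.

For $x$ in a dense Zariski open set $U$, the sheaf $E$ is locally free at $x$, the module $E(x)$ is semistable, and $G|_{\{x\}\times Y}$ is a subsheaf of $K(E(x))$ of the same slope. By (SS), its saturation also has this slope. By (JH), the saturation is $K(M_x)$ for a submodule $M_x\subset E(x)$.

Let $\Omega\subset U\times Y$ be the dense Zariski open set where $F(E)/G$ is locally free. At $(x,y)\in\Omega$, the fibre of $G$ is $\mathcal K(y)\otimes_\Lambda M_x$.

Fix $y$ such that $X\times\{y\}$ meets $\Omega$. Identify $F(E)|_{X\times\{y\}}$ with $\bigoplus E_v^{\oplus a_v}$ by (4). Let $E'_v\subset E_v$ be the saturation of the projection of $G|_{X\times\{y\}}$ to the first copy of $E_v$. Then $E'=\bigoplus E'_v$ has fibre $M_x$ at a general point $x$.

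Since $E'$ is saturated and generically $\Lambda$-invariant, it is $\Lambda$-invariant. The subsheaves $F(E')$ and $G$ are saturated and agree generically, so they are equal. This proves (H4).

### 3.5. End of the proof

Proposition 4 gives the sufficiency of (SS) in (a). Proposition 6 with $\Sigma=\emptyset$ gives the sufficiency of (JH) in (b). Here we represent $E'$ by a saturated subsheaf, so that the equality $G=F(E')$ in $\mathcal D$ is an equality of subsheaves. Stability of $F(E)$ always implies stability of $E$, by (H1). Part (c) follows from Proposition 6 with $\Sigma=\{c\}$, together with Lemma 7.

For necessity, let $M$ be a semistable module. Then $E=\mathcal O_X\otimes M$ is $0$- and $\infty$-semistable, hence $s$-semistable, and $F(E)=q^*K(M)$. A destabilizing subsheaf of $K(M)$ would pull back to a destabilizing subsheaf of $F(E)$. This proves necessity in (a).

Finally, let $V\subset K(M)$ be saturated and of the same slope. Then so is $q^*V\subset F(E)$. If $q^*V=F(E')$, restriction to a general slice gives $V=K(E'(x))$. This proves necessity in (b). ∎

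### 3.6. Consequences

**Corollary 8.** *Assume* (SS) *and* (JH).

*(a) $F$ preserves Harder–Narasimhan and Jordan–Hölder filtrations. It is fully faithful on $s$-semistable $\Lambda$-sheaves of a given slope.*

*(b) In the Kähler setting, a locally free $E$ is $s$-polystable if and only if $F(E)$ admits a Hermitian–Einstein metric for the corresponding Kähler class.*

*Proof.* The statement on filtrations follows from exactness and Theorem 2. Since $F$ is exact and faithful, it reflects isomorphisms.

Let $E,\tilde E$ be $s$-semistable of the same slope. The graph of a map $F(E)\to F(\tilde E)$ is a saturated subsheaf of $F(E\oplus\tilde E)$ of the same slope. It therefore equals $F(\Gamma)$ for some $\Gamma\subset E\oplus\tilde E$. The projection $\Gamma\to E$ becomes an isomorphism under $F$, so $\Gamma$ is the graph of a map $E\to\tilde E$. This proves (a).

By (a), a direct sum decomposition of a semistable $F(E)$ comes from one of $E$. So $E$ is polystable if and only if $F(E)$ is. Now apply the Donaldson–Uhlenbeck–Yau theorem [UY]: a bundle on a compact Kähler manifold admits a Hermitian–Einstein metric if and only if it is polystable. ∎

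## 4. Triples and chains

We prove parts (a) and (b) of Theorem 1 for chains of any length. Let
$$0=W_0\subset W_1\subset\dots\subset W_n$$
be a flag of subbundles on $Y$ whose quotients $A_i=W_i/W_{i-1}$ are nonzero and have strictly increasing slopes.

Let $\Lambda$ be the path algebra of $n\to\cdots\to1$, so that $\Lambda$-sheaves are chains $E_n\to\cdots\to E_1$. Put $\mathcal K=\bigoplus W_i$, with $\mathcal Ke_i=W_i$ and with the arrows acting by the inclusions. A chain of injections of vector spaces is a projective module, so $\mathcal K$ is a kernel.

**Proposition 9.** *Fix $X$ and $s>0$. The equivalence "$E$ is $s$-semistable $\iff F(E)$ is $s$-semistable" holds for all chains $E$ if and only if all the bundles $W_j/W_i$ with $i<j$ are semistable. The same is true with "stable" throughout, and in that case* (JH) *holds.*

*Proof.* Every module is a direct sum of interval modules $M_{ij}$, where $0\le i<j\le n$ and $M_{ij}$ is supported on the vertices $i+1,\dots,j$. We have $K(M_{ij})=W_j/W_i$, and the slope of this bundle is strictly increasing in both $i$ and $j$.

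The nonzero proper submodules of $M_{ij}$ are the $M_{il}$ with $i<l<j$. So every $M_{ij}$ is stable, and the semistable modules are the sums of interval modules of equal slope. Hence (SS) says exactly that all $W_j/W_i$ are semistable. The first assertion follows from Theorem 2(a).

Suppose all $W_j/W_i$ are stable. They are pairwise nonisomorphic, because two distinct intervals of equal slope are strictly nested and so give different ranks. For vector spaces $U_{ij}$, consider a sum $\bigoplus U_{ij}\otimes W_j/W_i$ of such bundles of one slope. By Schur's lemma, a saturated subsheaf of the same slope has the form $\bigoplus U'_{ij}\otimes W_j/W_i$ with $U'_{ij}\subset U_{ij}$. This is (JH), and Theorem 2(b) applies.

Conversely, $\mathcal O_X\otimes M_{ij}$ is $s$-stable, since it is $0$-semistable and $M_{ij}$ is stable. If its image $q^*(W_j/W_i)$ is stable, then $W_j/W_i$ is stable. ∎

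**Proof of Theorem 1.** Take $n=2$, $W_1=A$ and $W_2=W$. Then $F$ is the push-out of §1.3. The slope given by (2) is the $\sigma$-slope plus the constant $s\mu(A)$. So (a) and (b) are cases of Proposition 9.

In (c), the three interval modules have distinct slopes $\mu(A)<\mu(W)<\mu(B)$. As in the last proof, (SS) holds, and (JH) holds except at $c=\mu(W)$.

Suppose $T$ is stable and $F(T)$ is not. By Theorem 2(c), $\Phi$ is generically an isomorphism and $\mu(E_1)=\mu(E_2)$. The divisor of $\det\Phi$ then has degree zero, so $\Phi$ is an isomorphism in codimension one.

Conversely, if $\Phi$ is an isomorphism in codimension one, then $F(T)\cong E_2\boxtimes W$ in $\mathcal D$. This is not stable, because $W$ is not. ∎

Chains are usually studied with the slope
$$\frac{\sum(\deg E_i+\alpha_i\operatorname{rk}E_i)}{\sum\operatorname{rk}E_i}.$$
The polarization on $X\times\mathbb P^1$ accounts for only one of these parameters, which is why [AG1] passes to filtered bundles. On a curve of higher genus, ordinary stability accounts for all increasing rational parameters.

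**Corollary 10.** *Let $Y$ be any curve of genus $g\ge2$, and let $\alpha_1<\dots<\alpha_n$ be rational. There are a kernel on $Y$ and an $s>0$ such that, for every $X$, a chain $E$ on $X$ is $\alpha$-(semi)stable if and only if $F(E)$ is $s$-(semi)stable.*

*Proof.* Choose $s$ so that the numbers $\ell_i=\alpha_i/s$ are integers with $\ell_{i+1}-\ell_i>2g-2$. Consider the stack of flags in which $A_i$ is a line bundle of degree $\ell_i$. It is smooth and irreducible, being a tower of vector bundle stacks over a product of Picard stacks.

The quotient of $\mathcal End(W_n)$ by the flag-preserving endomorphisms is filtered by the line bundles $A_i^{-1}\otimes A_j$ with $i<j$. These have degree greater than $2g-2$, so the quotient has $H^1=0$. Hence the map sending a flag to $W_n$ is smooth, and its image is open.

Stable bundles are open and dense in the stack of bundles of given rank and degree. So $W_n$ is stable on a nonempty open substack of flags.

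The same argument applies to each subquotient flag. Every such flag extends to a full one by adding line bundles as direct summands. So stability of each $W_j/W_i$ is a nonempty open condition, and by irreducibility all these conditions can be met at once. Now apply Proposition 9. ∎

## 5. Proof of Theorem 3

Let $\mathcal C$ be the category of triples of coherent sheaves on $X$, with
$$r=\operatorname{rk}E_1+\operatorname{rk}E_2,\qquad d_0=\deg E_1+\deg E_2,\qquad d_\infty=\ell\operatorname{rk}E_2.$$
Let $\mathcal D$ be the category of sheaves on $Z$ modulo those with finite support, with $d_0=c_1\cdot H$ and $d_\infty=c_1\cdot f$. It is a slope category because $H$ and $f$ are nef and $H+f$ is ample. Write $Z_x=p^{-1}(x)$.

Since $p$ is flat, the defining sequence of $F(T)$ shows that $F$ is exact and satisfies (H1). Hypothesis (H2) and Lemma 7 concern only $\mathcal C$, so they remain valid.

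**Hypothesis (H3).** We first show that $p^*N$ is $0$-semistable for every semistable bundle $N$ on $X$. Let $G\subset p^*N$ be saturated, and let $H'$ be very ample.

A general curve $C\in|H'|$ is smooth and connected, avoids the points where $p^*N/G$ is not locally free, and meets a fixed smooth fibre transversally. So $C\to X$ is finite and separable. Such a pull-back preserves semistability, because on the Galois closure the maximal destabilizing subbundle is invariant and descends. Hence $\mu_{H'}(G)\le\mu_{H'}(p^*N)$. The class $H$ is a limit of positive multiples of very ample classes, so the same inequality holds for $H$.

If $T$ is $0$-semistable, then Lemma 7(a) and $H\cdot L=0$ show that $p^*E_1$ and $p^*E_2\otimes L$ are zero or $0$-semistable of slope $\mu_0(T)$. So their extension $F(T)$ is $0$-semistable.

If $T$ is $\infty$-semistable, then by Lemma 7(b) either $E_1=0$, or $E_2=0$, or $\Phi$ is generically an isomorphism. On a general fibre, $F(T)$ is then a sum of copies of $L$, of $\mathcal O$, or of $W$, respectively. So $F(T)$ is $\infty$-semistable. Proposition 4 now proves (a).

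**Hypothesis (H4).** Take $\Sigma=\emptyset$ if $W$ is stable on the general fibre, and $\Sigma=\{\ell/2\}$ otherwise.

By Lemma 7, a totally semistable triple is isomorphic to $(N,0,0)$, $(N,N,\mathrm{id})$ or $(0,N,0)$. Its image is $p^*N\otimes V$ with $V=\mathcal O$, $W$ or $L$, respectively. If $\mu_\infty\notin\Sigma$, then $V$ is stable on the general fibre.

Let $G\subset p^*N\otimes V$ be saturated with the same slopes. For general $x$, we have $G|_{Z_x}=N'_x\otimes V|_{Z_x}$ for a subspace $N'_x\subset N(x)$. Put
$$N'=\ker\bigl(N\to p_*\mathcal Hom(V,(p^*N\otimes V)/G)\bigr).$$
This subsheaf is saturated, and by generic base change its general fibre is $N'_x$. Thus $G=p^*N'\otimes V$, which proves (H4). Exceptional triples exist only when $W$ is not stable on the general fibre, and they have $\Phi$ invertible. So Proposition 6 proves (b).

**Existence.** Fix a smooth connected fibre $Z_x$, of genus $g$. Choose a line bundle $L_0$ on $Z$ such that $\ell=L_0\cdot f$ is even and greater than $4g$.

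There is a semistable bundle $V$ of rank two on $Z_x$ with determinant $L_0|_{Z_x}$, for example the sum of two copies of a square root. If $g\ge2$, we may take $V$ stable. Since $\mu(V)>2g$, the bundle $V$ is globally generated, so a general section vanishes nowhere. This presents $V$ as an extension of $L_0|_{Z_x}$ by $\mathcal O$, with class $\eta\in H^1(Z_x,L_0^{-1}|_{Z_x})$.

Put $L=L_0\otimes p^*\mathcal O(-D)$ with $\deg D\gg0$. Then $R^1p_*L^{-1}$ is globally generated. Its formation commutes with base change, since the fibres have dimension one. By the Leray spectral sequence, the map
$$H^1(Z,L^{-1})\to H^0(X,R^1p_*L^{-1})$$
is surjective. So $\eta$ lifts to an extension $0\to\mathcal O_Z\to W\to L\to0$ with $W|_{Z_x}\cong V$. By openness, $W$ is semistable on the general fibre, and it is stable there if $V$ is.

Finally, fix an ample rational class $H_1$ with $H_1\cdot f=1$. For $\deg D\gg0$ we have $H_1\cdot L<0$. Then
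$$H=H_1-\frac{H_1\cdot L}{\ell}\,f$$
is ample and satisfies $H\cdot f=1$ and $H\cdot L=0$. This proves (c). ∎
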